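\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sixth moment of ${\rm GL}(3)$ $L$-functions]{The sixth moment of ${\rm GL}(3)$ $L$-functions via the geometry of numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lindel\"of on average bound of Blomer, Buttcane and Maga for the sixth moment of ${\rm GL}(3)$ $L$-functions of prime level. It uses a Rankin--Selberg integral, Bessel's inequality and successive minima of lattices, and needs no trace formula, Kloosterman sums or stationary phase. The twisting character can be any fixed primitive character, including the trivial one.
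\end{abstract}

\maketitle

\section{Introduction}

A moment of automorphic $L$-functions can be approached through their coefficients or through their integral representations. The first route leads to a spectral summation formula, whose exponential sums and integral transforms are hard to handle in higher rank. The second leads to the $L^2$-norm of a product of automorphic forms, which is often easier to estimate, provided it is finite. In this paper we take the second route to the sixth moment on $\GL(3)$. Here the norm is infinite, but an elementary argument with lattices gets around the divergence.

\subsection{Moments of $L$-functions}
Let $N$ be a prime, let $\Gamma_0(N) \subseteq \SL_3(\Z)$ consist of the matrices whose last row is $(0,0,\ast)$ modulo $N$, and let $\mathbb{H}_3 = \SL_3(\R)/{\rm SO}(3)$. We write $\pi \subseteq L^2_{\rm cusp}(\Gamma_0(N)\backslash \mathbb{H}_3)$ if $\pi$ is a cuspidal automorphic representation of $\PGL_3$ over $\Q$ that is spherical at infinity and has conductor dividing $N$. Its archimedean Langlands parameter is denoted by
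$$\mu_\pi \in \mathfrak{a}_{\mathbb{C}}^{\ast} = \{\mu \in \mathbb{C}^3 : \mu_1+\mu_2+\mu_3 = 0\}.$$

Blomer, Buttcane and Maga \cite[Theorem 1]{BBM} gave the bound $N^{2+\eps}$ for the sixth moment of $L(1/2,\pi\times\chi)$, where $\mu_\pi$ is bounded and $\chi$ is a fixed character of prime conductor and order greater than $2$. As far as we know, theirs is the only argument in the literature. It develops the Kuznetsov formula for $\Gamma_0(N)$, applies Poisson summation in six variables, and estimates the six-fold Fourier transforms of the long Weyl element Kloosterman sum and of its archimedean counterpart. The twist is introduced to suppress a contribution of size $N^{5/2}$ from the continuous spectrum. We prove the following result, which contains their theorem.

\begin{theorem}\label{main}
Let $\chi$ be a primitive Dirichlet character modulo $q \geq 1$, and let $\Omega \subseteq \mathfrak{a}_{\mathbb{C}}^{\ast}$ be compact. For every prime $N$ and every $\eps > 0$ we have
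$$\sum_{\substack{\pi \subseteq L^2_{\rm cusp}(\Gamma_0(N)\backslash \mathbb{H}_3)\\ \mu_\pi \in \Omega}} |L(1/2,\pi\times\chi)|^6 \ll_{q,\Omega,\eps} N^{2+\eps}.$$
\end{theorem}

\textbf{Remark:} There is a further reason to want a proof that does not rely on the twist. In the arXiv version of \cite{BBM}, opening the square before (5.1) gives the factor $\bar\chi(n_1l_1m_1)\chi(n_2l_2m_2)$, whereas (5.1) and the vanishing statement in Lemma 9 there use $\bar\chi(n_1l_1m_2)\chi(m_1n_2l_2)$. We do not see how to adapt the last step in the proof of that lemma to the former factor. No result of \cite{BBM} is used below.

\subsection{Periods and lattices}
The cube $L(s,\pi)^3$ is the Rankin--Selberg $L$-function of $\pi$ and a minimal Eisenstein series $E$. Bounding moments of Rankin--Selberg $L$-functions by norms of products of automorphic forms is a known method; see Michel and Venkatesh \cite{MV} for $\GL(2)$ and Blomer \cite{Bl} for $\GL(n)$. The closest works to ours are those of Jana \cite{Ja} and of Dobrowolski, Jana and Nunes \cite{DJN}, which give asymptotic formulae in conductor families with a fixed cusp form in place of $E$. Jana also proposes using $E$ to reach the $2n$-th moment on $\GL(n)$. He points out that the growth of $E$ calls for a regularized spectral decomposition, and leaves this open.

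For an upper bound on $\GL(3)$ we can do without regularization. We regard the period as a linear functional on cusp forms only and estimate its norm, so the continuous spectrum never enters. Here is an outline for trivial $\chi$. A cusp form $\varpi$ of level $N$ is a function of a unimodular lattice $L$ and a sublattice $M$ of index $N^2$. The period integrates $\varpi(L,M)$ against $E(L)$ and the Epstein zeta function of $M$. Poisson summation lets us replace the latter by $\lambda_1(M)^{-3/2}$, where $\lambda_1$ is the length of a shortest non-zero vector (Corollary \ref{epstein}). The main observation is Lemma \ref{decay}: the cusp form is negligible unless $M = NL+\Z v$ with
$$|v| + \lambda_3(L) \ll N^{\eps}\lambda_1(M),$$
where $\lambda_3$ is the last successive minimum. For such $M$ a trivial count of vectors $v$ gives $\sum_M \lambda_1(M)^{-3} \ll N^\eps$, uniformly in $L$. Since $E$ only just fails to be square integrable, the Cauchy--Schwarz inequality finishes the proof.

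Throughout, implied constants may depend on $q$, $\Omega$, $\eps$ and on fixed test functions, and the value of $\eps$ may change between statements. We may assume that $N$ is large, and in particular that $N \nmid q$. Representations of conductor $1$ contribute $O(1)$ to Theorem \ref{main}, so from now on $\pi$ has conductor $N$ and $\mu_\pi \in \Omega$.

\section{The Rankin--Selberg integral for $\Gamma_0(N)$}

In this section we express $L(s,\pi\times\chi)^3$ as an integral over a space of lattices. Vectors are rows, $e_j$ is the $j$-th standard basis vector, and $e(x) = e^{2\pi i x}$.

By Minkowski's reduction theory \cite{vW}, every lattice $\Lambda \subseteq \R^3$ has a \emph{reduced} basis $b_1,b_2,b_3$, whose lengths are the successive minima $\lambda_j = \lambda_j(\Lambda)$. It satisfies
\begin{equation}\label{red}
|x_1b_1+x_2b_2+x_3b_3| \asymp \max_j |x_j|\lambda_j, \qquad {\rm covol}(\Lambda) \leq \lambda_1\lambda_2\lambda_3 \ll {\rm covol}(\Lambda).
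\end{equation}
Let $\X_1 = \SL_3(\Z)\backslash \SL_3(\R)$ be the space of unimodular lattices $L = \Z^3g$, and put $Y(L) = \lambda_3(L)/\lambda_1(L)$. Passing to the dual lattice $L^\ast$ preserves the invariant measure, and $Y(L^\ast) \asymp Y(L)$. In Iwasawa coordinates with torus part $a(y) = {\rm diag}(y_1y_2,y_1,1)$, the measure is $(y_1y_2)^{-3}dx\,dy\,dk$, and $Y \asymp y_1y_2$ on a Siegel set. Hence
\begin{equation}\label{vol}
\int_{\X_1} Y(L)^{2-\eps}\,dL < \infty.
\end{equation}

Let $\X_N$ be the space of pairs $(L,M)$ with $L \in \X_1$, $NL \subseteq M \subseteq L$ and $[M:NL] = N$. Each $L$ has $n_N = N^2+N+1$ such sublattices $M$. They have covolume $N^2$, and $M = NL+\Z v$ for every $v \in M\setminus NL$. The map $g \mapsto (\Z^3g,(N\Z^3+\Z e_3)g)$ identifies $\Gamma_0(N)\backslash\SL_3(\R)$ with $\X_N$, and we put
$$\|\varpi\|^2 = \int_{\X_1}\sum_M |\varpi(L,M)|^2\,dL.$$
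Fix an upper bound $C$ for the absolute values of the Laplace eigenvalues attached to $\Omega$. Let $\V$ be the span of the cuspidal Laplace eigenfunctions on $\Gamma_0(N)\backslash\mathbb{H}_3$ with eigenvalue at most $C$ that satisfy
$$\sum_M \varpi(L,M) = 0 \quad \text{for all } L.$$
The newvector of $\pi$ (see \cite{JPSS}) lies in $\V$, because $\pi$ has no non-zero vector of level $1$.

For $\varpi \in \V$ and $v \in L$ let
\begin{equation}\label{bracket}
\varpi[L,v] = \sum_{M \ni v}\varpi(L,M) = \begin{cases} \varpi(L,NL+\Z v), & v \notin NL,\\ 0, & v \in NL.\end{cases}
\end{equation}
As a function on $L/NL$ this is invariant under $\mathbb{F}_N^\times$, vanishes at $0$ and has sum $0$. The finite Fourier transform is unitary and preserves this class of functions. Therefore
$$\widehat\varpi[L^\ast,u] = N^{-3/2}\sum_{v \in L/NL}\varpi[L,v]\,e(u\cdot v/N), \qquad u \in L^\ast,$$
defines a function $\widehat\varpi$ on $\X_N$ with $\|\widehat\varpi\| = \|\varpi\|$. As a function of $g$ it is a linear combination of the functions $\varpi(\gamma g^{-\top})$ with $\gamma \in \SL_3(\Z)$. The map $g \mapsto g^{-\top}$ preserves cuspidality and the Laplacian, so $\widehat\varpi \in \V$.

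Now fix an integer $Q \geq 1$ coprime to $N$ and a Schwartz function $f$ on $\R^3$. For a function $\omega \ll 1$ on $L/QL$ we define a theta series and an Epstein zeta function by
$$\Theta(T) = \sum_{v \in L}\varpi[L,v]\,\omega(v)f(v/T), \qquad Z(s) = Z(s;\varpi,L,\omega,f) = \int_0^\infty \Theta(T)T^{-3s}\frac{dT}{T}.$$
We apply Poisson summation to the residue classes modulo $QNL$, written as $Qv_1+Nv_2$ with $v_1 \in L/NL$ and $v_2 \in L/QL$. This gives $\Theta(T) = T^3(QN)^{-3/2}\Theta^\ast(QN/T)$, where $\Theta^\ast$ is formed from $\widehat\varpi$, $L^\ast$, $\widehat f$ and
$$\omega^\ast(u) = Q^{-3/2}\sum_{v_2 \in L/QL}\omega(Nv_2)\,e(u\cdot v_2/Q) \ll 1.$$
Splitting the integral in Riemann's manner (cf.\ \cite{Te}), we obtain
\begin{equation}\label{split}
Z(s) = \int_0^{\sqrt{QN}}\Theta(T)T^{-3s}\frac{dT}{T} + (QN)^{3/2-3s}\int_0^{\sqrt{QN}}\Theta^\ast(T)T^{-3(1-s)}\frac{dT}{T}.
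\end{equation}
Thus $Z(s)$ is entire. For each fixed $\varpi$ it decays rapidly as $Y(L) \to \infty$, locally uniformly in $s$, because $\varpi$ and $\widehat\varpi$ do.

\medskip

Next we state the results on automorphic forms that we take from the literature. Let $U$ be the upper triangular unipotent subgroup of $\GL_3$. Whittaker functions refer to the standard character $\psi$ of $\Q\backslash\A$, and the groups $\GL_3(\Z_p)$ and $U(\Z_p)$ have volume $1$.

\smallskip

(A) \emph{Whittaker functions.} Let $\pi_p$ be an irreducible generic representation of $\PGL_3(\Q_p)$ with $L(s,\pi_p) = \prod_{j=1}^3(1-\alpha_jp^{-s})^{-1}$. If $\pi_p$ is ramified, then $\alpha_1\alpha_2\alpha_3 = 0$. By \cite{Sh} and \cite[Theorem 4.1]{Mi}, its newvector can be normalized so that
\begin{equation}\label{shintani}
W({\rm diag}(p^a,p^b,1)) = p^{-a}s_{(a,b,0)}(\alpha) \quad \text{for } a \geq b \geq 0,
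\end{equation}
and the left side vanishes for all other $a,b$. Here $s_{(a,b,0)}$ is the Schur polynomial. We write $W_{p,\mu}$ for the spherical Whittaker function given by \eqref{shintani} with $\alpha_j = p^{\mu_j}$. At infinity, with $\Gamma_\R(s) = \pi^{-s/2}\Gamma(s/2)$, the spherical Whittaker function is \cite[Chapter X]{Bu}
$$W_{\infty,\mu}(a(y)) = \int_{(1)}\int_{(1)}\frac{\prod_{j}\Gamma_\R(s_1+\mu_j)\Gamma_\R(s_2-\mu_j)}{\Gamma_\R(s_1+s_2)}\,y_1^{1-s_1}y_2^{1-s_2}\frac{ds_1\,ds_2}{(2\pi i)^2}.$$
Suppose that $\mu$ is bounded and $\max_j|\Re\mu_j| \leq \theta \leq 2/5$. For each fixed $p \leq \infty$ the function $W_{p,\mu}$ is non-zero and continuous in $\mu$. A trivial estimate in \eqref{shintani}, or a shift of contours, gives
\begin{equation}\label{wbound}
W_{p,\mu}(a(y)g) \ll_A |y_1y_2|_p^{1-\theta-\eps}(1+|y_1|_p+|y_2|_p)^{-A}
\end{equation}
for $g = 1$. By the Iwasawa decomposition this holds uniformly for $g$ in any compact set.

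\smallskip

(B) \emph{Bounds towards Ramanujan} \cite{LRS, MS}. At every place $p \neq N$, including $\infty$, the entries of the parameter $\mu_{\pi,p}$ have real part in $[-2/5,2/5]$. At $N$ we have $|\alpha_j| \leq N^{2/5}$, and $L(s,\pi_N\times\tilde\pi_N)^{-1}$ is a product of at most nine factors $1-\beta N^{-s}$ with $|\beta| \leq N^{4/5}$.

\smallskip

(C) \emph{Li's bound} \cite[Theorem 2]{Li}. We have ${\rm res}_{s=1}L(s,\pi\times\tilde\pi) \ll N^\eps$.

\smallskip

(D) \emph{The minimal Eisenstein series} \cite[Chapter VII]{Bu}. Let $E(g,\nu)$ be the spherical minimal Eisenstein series of level $1$ with Langlands parameter $\nu$; it is holomorphic near $\nu = 0$. With $\xi = \Gamma_\R\zeta$, the completed series $\prod_{i<j}\xi(1+\nu_i-\nu_j)E(g,\nu)$ is symmetric in $\nu$, so its apparent simple poles along $\nu_i = \nu_j$ cancel. Let $E$ be its value at $\nu = 0$. The Whittaker function of $E$ is a non-zero multiple of $\prod_{p \leq \infty}W_{p,0}$.

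The only non-zero cuspidal component of $E$ is its constant term along $U$, which is $y_1y_2$ times a polynomial in $\log y_1$ and $\log y_2$. On a Siegel set an automorphic form is bounded, up to powers of logarithms, by the power functions occurring in its cuspidal components \cite[Lemma I.4.1]{MW}. Hence
\begin{equation}\label{ebound}
E(gh) \ll Y(\Z^3g)^{1+\eps}, \qquad g \in \SL_3(\R),
\end{equation}
for $h = 1$. The same holds uniformly for $h$ in a compact subset of $\GL_3(\A)$, since such a translation changes $Y$ by a bounded factor.

\smallskip

(E) \emph{Unfolding} \cite[Section 4]{JS}. Let $\varphi$ be a cusp form on $\PGL_3(\A)$, let $\varphi'$ be a smooth function of moderate growth on $\R_{>0}\GL_3(\Q)\backslash\GL_3(\A)$, and let $\Phi$ be a Schwartz--Bruhat function on $\A^3$. For large $\Re s$ the Whittaker expansion of $\varphi$ gives
\begin{equation}\label{unfold}
\begin{split}
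&\int_{\GL_3(\Q)\backslash\GL_3(\A)}\varphi(g)\overline{\varphi'(g)}\sum_{0 \neq x \in \Q^3}\Phi(xg)|\det g|^s\,dg\\
&\qquad\qquad = \int_{U(\A)\backslash\GL_3(\A)}W_\varphi(g)\overline{W_{\varphi'}(g)}\Phi(e_3g)|\det g|^s\,dg.
\end{split}
\end{equation}
If $\varphi' = \varphi$, the residue at $s = 1$ is a positive constant times $\widehat\Phi(0)\int_{\PGL_3(\Q)\backslash\PGL_3(\A)}|\varphi|^2$.

\medskip

We can now define our period. View $\chi$ as a Hecke character, and let $S$ consist of $\infty$ and the primes dividing $q$. A \emph{test datum} is a choice, for each $p \in S$, of an element $h_p \in \GL_3(\Q_p)$ and a Schwartz--Bruhat function $\Phi_p$ on $\Q_p^3$, supported in $\Z_p^3$ if $p \mid q$. Its local weight functions are
$$\Psi_p(s,\mu) = \int_{U(\Q_p)\backslash\GL_3(\Q_p)}W_{p,\mu}(g)\overline{W_{p,0}(gh_p)}\chi_p(\det g)\Phi_p(e_3g)|\det g|_p^s\,dg$$
for $\max_j|\Re\mu_j| \leq 2/5$. Write $g = za(y)k$ and $\sigma = \Re s$. By \eqref{wbound}, the integrand with respect to $d^\times z\,d^\times y_1\,d^\times y_2\,dk$ is
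\begin{equation}\label{major}
\ll_A |z|_p^{3\sigma}\,|y_1|_p^{2\sigma-2/5-\eps}\,|y_2|_p^{\sigma-2/5-\eps}\,(1+|z|_p+|y_1|_p+|y_2|_p)^{-A}.
\end{equation}
So $\Psi_p$ is holomorphic in $\Re s > 2/5$ and continuous in $\mu$.

Let $\mathcal{F} \subseteq \SL_3(\R)$ be a fundamental domain for $\SL_3(\Z)$, let $K = \prod_{p \mid q}\GL_3(\Z_p)$, and let $h = (h_p)_{p \in S}$. For $g \in \mathcal{F}$ and $k \in K$ define a function on $L = \Z^3g$ by
$$\omega_{g,k}(xg) = \prod_{p \mid q}\Phi_p(xk_p), \qquad x \in \Z^3.$$
It is bounded and periodic modulo $QL$, where $Q$ is a power of $q$ that depends only on the datum. Our period is the linear functional
$$I(s,\varpi) = \int_K\int_{\mathcal{F}}Z(s;\varpi,\Z^3g,\omega_{g,k},\Phi_\infty)\,\chi(\det k)\overline{E(gkh)}\,dg\,dk, \qquad \varpi \in \V.$$
It is entire in $s$. Let $\varpi_\pi \in \V$ be the newvector of $\pi$, scaled so that the Whittaker function of its adelic lift is the product of the local functions in (A).

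\begin{lemma}\label{period}
{\rm (a)} There is a constant $c \neq 0$, independent of $N$ and $\pi$, such that
$$I(s,\varpi_\pi) = c\,L(s,\pi\times\chi)^3\prod_{p \in S}\Psi_p(s,\mu_{\pi,p}), \qquad \Re s > 2/5.$$
{\rm (b)} We have $\|\varpi_\pi\|^2 \ll N^{2+\eps}$.
\end{lemma}

\textbf{Proof.} (a) By analytic continuation we may assume that $\Re s$ is large. We apply \eqref{unfold} to the lift $\varphi$ of $\varpi_\pi$, to $\varphi'(g) = \bar\chi(\det g)E(gh)$ and to $\Phi = \prod_p\Phi_p$. Here $\Phi_N$ is the indicator function of $N\Z_N\times N\Z_N\times\Z_N^\times$, and $\Phi_p$ is the indicator function of $\Z_p^3$ for $p \nmid qN$.

On the left we integrate over the elements $(T^{-1}g,k)$ with $T > 0$, $g \in \mathcal{F}$ and $k \in \GL_3(\widehat\Z)$. Only $x \in \Z^3$ contribute. Let $L = \Z^3g$, and let $M$ be the sublattice that corresponds to the line through $e_3k_N^{-1}$ modulo $N$. Then $\varphi(T^{-1}g,k) = \varpi_\pi(L,M)$, and $\Phi_N(xk_N)$ detects the condition $xg \in M\setminus NL$. The integral of their product over $k_N$ is $\varpi_\pi[L,xg]/n_N$. So the left side of \eqref{unfold} is a constant times $I(s,\varpi_\pi)/n_N$.

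The right side is an Euler product. The factor at $p \in S$ is $\Psi_p(s,\mu_{\pi,p})$, and $L(s,\pi_p\times\chi_p) = 1$ for $p \mid q$. For $p \nmid qN$ the factor is $L(s,\pi_p\times\chi_p)^3$, by \eqref{shintani} and Cauchy's identity. At $N$ the integrand is right invariant under the stabilizer $K_0 \subseteq \GL_3(\Z_N)$ of the line $\mathbb{F}_Ne_3$, which has volume $1/n_N$. It is supported on the cosets $U(\Q_N)\,{\rm diag}(N^a,N^b,1)K_0$. With $\beta_1 = \beta_2 = \beta_3 = \chi(N)$, the factor is therefore
\begin{equation}\label{atN}
\frac{1}{n_N}\sum_{a \geq b \geq 0}\frac{s_{(a,b,0)}(\alpha)s_{(a,b,0)}(\beta)}{N^{(a+b)s}} = \frac{1}{n_N}\prod_{i,j}\Bigl(1-\frac{\alpha_i\beta_j}{N^s}\Bigr)^{-1}.
\end{equation}
This is again Cauchy's identity, in which partitions with three non-zero parts drop out because $\alpha_1\alpha_2\alpha_3 = 0$. The product equals $L(s,\pi_N\times\chi_N)^3$, and (a) follows.

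(b) Take $\varphi' = \varphi$ in \eqref{unfold}, with the same $\Phi_N$, the Gaussian at infinity and the indicator function of $\Z_p^3$ at all other primes. Then $\widehat\Phi(0) \asymp N^{-2}$, so the left side has residue $\asymp N^{-2}\|\varpi_\pi\|^2/n_N$ at $s = 1$. On the right, the archimedean factor at $s = 1$ is $O(1)$ by \eqref{wbound}. The factor at $N$ is \eqref{atN} with $\beta = \bar\alpha$, which is $O(1/n_N)$ by (B). The other factors form $L(s,\pi\times\tilde\pi)/L(s,\pi_N\times\tilde\pi_N)$, whose residue is $O(N^\eps)$ by (B) and (C). \qed

\section{Weight functions in the Rankin--Selberg integral}

To recover the central value from Lemma \ref{period} we need a lower bound for the local weights. As in \cite[Lemma 1]{BBM}, compactness reduces this to a non-vanishing statement. We prove the latter by the usual Fourier argument from the theory of Kirillov models (cf.\ \cite{JS}).

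\begin{lemma}\label{weights}
There is a finite set of test data, depending only on $\chi$ and $\Omega$, such that for every $\pi$ at least one of them satisfies $\prod_{p \in S}|\Psi_p(1/2,\mu_{\pi,p})| \gg 1$.
\end{lemma}

\textbf{Proof.} By (B) we may take $(\mu_{\pi,p})_{p \in S}$ in a fixed compact set on which the weights are continuous. So it suffices to find, for given $p \in S$ and $\mu$, a pair $h_p,\Phi_p$ with $\Psi_p(1/2,\mu) \neq 0$.

Choose $g_0 = a(y)$ with $W_{p,\mu}(g_0) \neq 0$, and put $w(g) = W_{p,\mu}(gg_0)\chi_p(\det g)$. For $m = 1,2,3$ embed $G_m = \GL_m(\Q_p)$ in the upper left corner of $G_3$, let $U_m = U(\Q_p)\cap G_m$, and define
$$J_m(h,\Phi) = \int_{U_m\backslash G_m}w(g)\overline{W_{p,0}(gh)}\Phi(e_mg)|\det g|_p^{m-5/2}\,dg.$$
Here $\Phi$ is a bounded continuous function on $\Q_p^m$, of compact support if $m = 3$. Put also $J_0(h,1) = w(1)\overline{W_{p,0}(h)}$. Each of the three integrals is majorized by \eqref{major} with $\sigma = 1/2$, where $z = 1$ if $m = 2$, and $z = y_1 = 1$ if $m = 1$. This remains true, uniformly, if $w$ and $W_{p,0}$ are translated on the right by elements of a compact set. Integrating first over the $g$ with a given row $x = e_mg$, we find that
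$$J_m(h,\Phi) = \int_{\Q_p^m}\Phi(x)j_m(h,x)\,dx.$$
The function $j_m(h,\cdot)$ is continuous near $e_m$, and integrable if $m \leq 2$. Its value at $e_m$ is a positive constant times $J_{m-1}(h,1)$.

Clearly $J_0(h,1) \neq 0$ for some $h$. Suppose that $m \leq 2$ and $J_{m-1}(h,1) \neq 0$. Then the Fourier transform of $j_m(h,\cdot)$ is non-zero at some $\eta \in \Q_p^m$. Let $u$ be the unipotent matrix with $\eta$ above the diagonal in column $m+1$ and no other off-diagonal entries. For $g \in G_m$ we have $W_{p,0}(guh) = \psi_p(e_mg\cdot\eta)W_{p,0}(gh)$, and so $J_m(uh,1) \neq 0$.

After two such steps we have an $h$ with $J_2(h,1) \neq 0$. Hence $J_3(h,\Phi) \neq 0$ for a bump function $\Phi$ supported close to $e_3$. Now take $h_p = g_0^{-1}h$ and $\Phi_p(x) = \Phi(xg_0^{-1})$, which is supported close to $e_3g_0 = e_3$. \qed

\section{Lattice sums and cusp forms}

This section contains the two estimates on which the proof rests. The first concerns sums over a lattice.

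\begin{lemma}\label{lattice}
Let $f$ be a Schwartz function on $\R^3$ whose integral over every plane through the origin vanishes. Let $\Lambda$ be a lattice of covolume at least $1$, and let $\omega \ll 1$ be a function on $\Lambda/Q\Lambda$. Then
$$\sum_{0 \neq v \in \Lambda}\omega(v)f(v) \ll_{f,Q} \min\bigl(\lambda_1(\Lambda)^{-1},\lambda_1(\Lambda)^{-4}\bigr).$$
\end{lemma}

\textbf{Proof.} Write $v = \sum_j x_jb_j$ in a reduced basis. The bound $\lambda_1^{-4}$ follows from \eqref{red} and $f(v) \ll |v|^{-4}$. So assume that $\lambda_1 \leq 1$. Then $\lambda_2\lambda_3 \geq 1$ and $\lambda_3 \geq 1$, and we may include the term $v = 0$.

Since $f(v) \ll \prod_j(1+|x_j|\lambda_j)^{-2}$, the terms with $x_3 \neq 0$ contribute
$$\ll \lambda_1^{-1}(1+\lambda_2^{-1})\lambda_3^{-1} \ll \lambda_1^{-1}.$$
Those with $x_3 = 0$ contribute $\ll \lambda_1^{-1}(1+\lambda_2^{-1})$, which suffices if $\lambda_2 \geq 1$. If $\lambda_2 < 1$, we fix $x_1$ and $x_2$ modulo $Q$. What remains is a Riemann sum for the integral of $f$ over $\R b_1+\R b_2$, with cells of area $\asymp \lambda_1\lambda_2$ and diameter $\ll \lambda_2$. The integral is zero, so by the mean value theorem the sum is $\ll \lambda_2/(\lambda_1\lambda_2) = \lambda_1^{-1}$. \qed

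\medskip

The hypothesis on $f$ can be arranged at no cost by inserting two zeros into a Mellin transform. This is a familiar device; see \cite{BHM} for its use in moments on $\GL(2)$.

\begin{cor}\label{epstein}
Let $N > Q^3$, and let $f$ be any Schwartz function. For $\varpi \in \V$ we have
$$Z(1/2;\varpi,L,\omega,f) \ll_{f,Q} \mathcal{Z}(\varpi,L)+\mathcal{Z}(\widehat\varpi,L^\ast), \qquad \text{where} \quad \mathcal{Z}(\varpi,L) = \sum_M\frac{|\varpi(L,M)|}{\lambda_1(M)^{3/2}}.$$
\end{cor}

\textbf{Proof.} Let $\mathcal{E} = \sum_j x_j\,\partial/\partial x_j$. Replacing $f$ by $(\mathcal{E}+1)(\mathcal{E}+2)f$ multiplies $Z(s)$ by $(1-3s)(2-3s)$, which is $-1/4$ at $s = 1/2$. This operator commutes with the Fourier transform, which turns $\mathcal{E}$ into $-3-\mathcal{E}$. Moreover, on a plane through the origin $(\mathcal{E}+2)F$ is the divergence of the vector field $F(x)x$. We may therefore assume that both $f$ and $\widehat f$ satisfy the hypothesis of Lemma \ref{lattice}.

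For $T \leq \sqrt{QN}$ the lattice $T^{-1}M$ has covolume $N^2/T^3 \geq 1$. By \eqref{bracket} and Lemma \ref{lattice},
$$\Theta(T) = \sum_M\varpi(L,M)\sum_{0 \neq v \in M}\omega(v)f(v/T) \ll \sum_M|\varpi(L,M)|\min\Bigl(\frac{T}{\lambda_1(M)},\frac{T^4}{\lambda_1(M)^4}\Bigr).$$
We insert this and the corresponding bound for $\Theta^\ast$ into \eqref{split} and integrate over $T$. \qed

\medskip

The second estimate locates the part of $\X_N$ on which a cusp form can be large. For $(L,M) \in \X_N$ define
$$r = \min_{v \in M\setminus NL}|v|, \qquad R = \max(r,\lambda_3(L)), \qquad H = \frac{R}{\lambda_1(M)}.$$
No basis of $M$ lies in $NL$, so $\lambda_1(M) \leq r \leq \lambda_3(M)$. Also $\lambda_1(M) \leq N\lambda_1(L)$. Hence
\begin{equation}\label{YH}
H \geq 1, \qquad Y(L) \leq NH.
\end{equation}
We adapt the classical proof that cusp forms decay rapidly (cf.\ \cite[Section I.2]{MW}) to the height function $H$.

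\begin{lemma}\label{decay}
For $\varpi \in \V$ and every $A > 0$ we have
$$\varpi(L,M) \ll_A N^3H^{-A}\|\varpi\|.$$
\end{lemma}

\textbf{Proof.} Write $x = (L,M)$. We start with a crude bound. Let $D$ be a left invariant differential operator of order $m$ on $\SL_3(\R)$, and let $B$ be a fixed compact neighbourhood of ${\rm SO}(3)$. Sobolev's inequality and interior elliptic regularity for the Laplacian $\Delta$ on $\mathbb{H}_3$ give
$$|D\varpi(x)|^2 \ll_D \sum_{j \leq m+2}\int_B|\Delta^j\varpi(xg)|^2\,dg.$$
The map $g \mapsto xg$ from $B$ to $\X_N$ has fibres of size $O(Y(L)^6)$. Indeed, an element of $BB^{-1}$ that preserves $L$ sends each vector of a reduced basis to one of the $O(Y(L)^2)$ vectors of $L$ of length $O(\lambda_3(L))$. Since $\|\Delta^j\varpi\| \leq C^j\|\varpi\|$, we conclude that
\begin{equation}\label{sobolev}
D\varpi(x) \ll_D Y(L)^3\|\varpi\|.
\end{equation}
By \eqref{YH} this proves the lemma if $H = 1$.

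Now let $H > 1$. The numbers $r$, $\lambda_2(L)$ and $\lambda_2(M)$ cut $[\lambda_1(M),R]$ into at most four intervals. One of them, say $[\rho,\rho']$, satisfies $\rho'/\rho \geq H^{1/4}$. Put
$$\Lambda = M \ \text{ if } \rho' \leq r, \qquad \Lambda = L \ \text{ if } r \leq \rho.$$
In both cases $\lambda_1(\Lambda) \leq \rho < \rho' \leq \lambda_3(\Lambda)$, and $\lambda_2(\Lambda)$ is not in $(\rho,\rho')$. So there is $k \in \{1,2\}$ with $\lambda_k(\Lambda) \leq \rho$ and $\lambda_{k+1}(\Lambda) \geq \rho'$.

Let $b_1,b_2,b_3$ be a reduced basis of $\Lambda$, and let $V$ be the real span of $b_1,\ldots,b_k$. There are two pairs $(i,j)$ with $i \leq k < j$. For each of them take the endomorphism of $\R^3$ that sends $b_j$ to $b_i$ and kills the other two basis vectors. Call these endomorphisms $X_1$ and $X_2$. By \eqref{red} their norms are $O(H^{-1/4})$. We claim that $1+X_1$ and $1+X_2$, which preserve $\Lambda$, preserve both $L$ and $M$.
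\begin{itemize}
\item If $\Lambda = M$, then $b_1,\ldots,b_k$ are shorter than $r$, and hence lie in $NL$. The two maps and their inverses move each vector of $M$ by an element of $NL$. So they preserve $NL$, and therefore $L$.
\item If $\Lambda = L$, write $M = NL+\Z v$ with $|v| = r$. Since $r < \lambda_{k+1}(L)$, we have $v \in V$. The two maps fix $v$, and therefore preserve $M$.
\end{itemize}

It follows that
$$F(t_1,t_2) = \varpi\bigl(x(1+t_1X_1+t_2X_2)\bigr)$$
is a function on $\R^2/\Z^2$. The matrices $1+t_1X_1+t_2X_2$ form the unipotent radical of the stabilizer of $V$, and $V$ is spanned by vectors of $L$. As $\varpi$ is cuspidal, $F$ has mean zero. For any $m \geq 3$ its Fourier expansion gives
$$|\varpi(x)| = |F(0,0)| \ll_m \|\partial_1^mF\|_\infty+\|\partial_2^mF\|_\infty \ll_m H^{-m/4}Y(L)^3\|\varpi\|.$$
In the last step we applied \eqref{sobolev} at the points $x(1+t_1X_1+t_2X_2)$ with $0 \leq t_1,t_2 \leq 1$, where $Y \asymp Y(L)$. The lemma follows from \eqref{YH} on taking $m \geq 4A+12$. \qed

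\section{The sixth moment}

\subsection{Bounding the period}
Fix one of the test data from Lemma \ref{weights}. We show that
\begin{equation}\label{norm}
I(1/2,\varpi) \ll N^\eps\|\varpi\| \qquad \text{for all } \varpi \in \V.
\end{equation}
We apply Corollary \ref{epstein} and \eqref{ebound}, and substitute $L \mapsto L^\ast$ in the dual term. Since $\widehat\varpi \in \V$ and $\|\widehat\varpi\| = \|\varpi\|$, it suffices to prove the bound \eqref{norm} for
$$\mathcal{I}(\varpi) = \int_{\X_1}\sum_M|\varpi(L,M)|\,\frac{Y(L)^{1+\eps}}{\lambda_1(M)^{3/2}}\,dL.$$
Let $\eps \leq 1/4$. By \eqref{YH} and $\lambda_1(M) = R/H$, the fraction is at most $N^{2\eps}H^2R^{-3/2}Y(L)^{1-\eps}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\mathcal{I}(\varpi) \leq N^{2\eps}\,\|H^2\varpi\|\,\Bigl(\int_{\X_1}Y(L)^{2-2\eps}\sum_M R^{-3}\,dL\Bigr)^{1/2}.
\end{equation}

The region $H \leq N^\eps$ contributes at most $N^{2\eps}\|\varpi\|$ to $\|H^2\varpi\|$. The space $\X_N$ has volume $O(N^2)$, so by Lemma \ref{decay} with $A = 2+4/\eps$ the region $H > N^\eps$ contributes $O(\|\varpi\|)$.

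To estimate the sum over $M$, fix $L$ and count the $M$ with $R \leq t$. There are none if $t < \lambda_3(L)$. Otherwise each of them has the form $NL+\Z v$ with $v \in L$ and $|v| \leq t$, and by \eqref{red} there are $O(t^3)$ such vectors. So the $j$-th smallest value of $R$ is $\gg j^{1/3}$, and
$$\sum_M R^{-3} \ll \sum_{j \leq n_N}\frac{1}{j} \ll \log N$$
uniformly in $L$. By \eqref{vol} and \eqref{cs} we obtain $\mathcal{I}(\varpi) \ll N^{4\eps}(\log N)^{1/2}\|\varpi\|$. This proves \eqref{norm}.

\subsection{Applying Bessel's inequality}
The newvectors $\varpi_\pi$ are pairwise orthogonal elements of $\V$. By \eqref{norm} and Bessel's inequality,
$$\sum_\pi\frac{|I(1/2,\varpi_\pi)|^2}{\|\varpi_\pi\|^2} \ll N^\eps.$$
By the two parts of Lemma \ref{period} this gives
$$\sum_\pi|L(1/2,\pi\times\chi)|^6\prod_{p \in S}|\Psi_p(1/2,\mu_{\pi,p})|^2 \ll N^{2+\eps}.$$
Summing over the finitely many test data of Lemma \ref{weights} removes the weights, and Theorem \ref{main} follows. \qed

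\end{document}
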